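\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage{subcaption}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\tikzset{vtx/.style={circle, draw, fill=white, inner sep=1.5pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Characterization of\\ Fork-free T-perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Cao and Wang [J.\ Graph Theory 2026] characterized fork-free t-perfect graphs by forbidden t-minors and proved that they are strongly t-perfect.  Their proof rests on the strong perfect graph theorem, on the claw-free case [Bruhn and Stein, SIAM J.\ Discrete Math.\ 2010; Math.\ Program.\ 2012], and on a long case analysis of maximum-weight independent sets.  We give a short proof that needs none of the three.  In particular, it contains a new proof of the claw-free case.
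\end{abstract}

\section{Introduction}\label{sec:intro}

The independent set polytope of a perfect graph is described by nonnegativity and clique constraints.  Chv\'atal~\cite{chvatal} asked what happens when edges and odd cycles take the place of cliques, and the graphs for which this description is exact are now called t-perfect.  If the system is moreover totally dual integral, then the graph is strongly t-perfect.  (Formal definitions are in Sections~\ref{sec:structure} and~\ref{sec:strong}.)  Perfect graphs have a characterization by forbidden induced subgraphs~\cite{spgt}.  For t-perfect graphs, the natural obstructions are t-minors, and their list is known only inside special classes.  Bruhn and Stein found it for claw-free graphs~\cite{bs12}, and showed that t-perfection and strong t-perfection agree on them~\cite{bs10}.  Bruhn and Fuchs~\cite{bf17} found it for $P_5$-free graphs.  Cao and Wang~\cite{cw} extended both results on claw-free graphs to fork-free graphs; see Figure~\ref{fig:small}(a, b).

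\begin{theorem}[\cite{cw}]\label{thm:main}
  For a fork-free graph $G$, the following are equivalent:
  \begin{enumerate}[i)]
  \item $G$ is t-perfect.
  \item $G$ is strongly t-perfect.
  \item No t-minor of $G$ is an odd wheel, $C_7^2$, or $C_{10}^2$.
  \end{enumerate}
\end{theorem}

\begin{figure}[h]
  \centering
  \begin{subfigure}[b]{0.25\linewidth}
    \centering
    \begin{tikzpicture}
      \node[vtx] (c) at (0,1) {};
      \foreach \i in {-1,0,1} {\node[vtx] (l) at (\i,0) {}; \draw (c) -- (l);}
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{0.3\linewidth}
    \centering
    \begin{tikzpicture}
      \node[vtx] (c) at (0,1) {};
      \foreach \i in {-1,0} {\node[vtx] (l) at (\i,0) {}; \draw (c) -- (l);}
      \node[vtx] (a) at (1,0) {};
      \node[vtx] (b) at (2,0) {};
      \draw (c) -- (a) -- (b);
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
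  \begin{subfigure}[b]{0.35\linewidth}
    \centering
    \begin{tikzpicture}
      \node[vtx, label=above:$c$] (c) at (2,1) {};
      \foreach \i/\n in {0/x, 1/v, 2/r, 3/y, 4/z}
        {\node[vtx, label=below:$\n$] (\n) at (\i,0) {}; \draw (c) -- (\n);}
      \draw (x) -- (v) -- (r) -- (y);
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \caption{(a) A claw, (b) a fork, and (c) the configuration in Proposition~\ref{prop:one-leaf}.}
  \label{fig:small}
\end{figure}

The difficulty lies in deriving ii) from iii).  The proof of Cao and Wang (we refer to its arXiv version) passes claw-free graphs to the two papers of Bruhn and Stein, and graphs without odd holes to the strong perfect graph theorem.  It sorts the vertices of any other graph into ten classes around a five-hole.  Some of the resulting configurations are reduced to small graphs by a duplication theorem of Benchetrit~\cite{benchetrit-thesis}.  The last one is settled with a theorem of Gerards~\cite{gerards} and a case analysis over a list of all its maximal independent sets.

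We reverse the order and use the weights first.  In a minimal weighted counterexample, lowering the weight of one vertex gives an instance with an integral optimal dual solution.  These solutions show that no vertex dominates another and that there is no nontrivial connected module.  Little structure survives these two restrictions.  If there is a claw, then its leaves extend to an independent set $B$ in which every other vertex has at most one non-neighbor.  The graph is then three-colorable, and yet it has three disjoint maximum-weight independent sets that leave the center of the claw uncovered, which is impossible.  If there is no claw, then the graph is a line graph or the square of a cycle, and both are easy to handle.  No theorem on perfect or t-perfect graphs is used for this implication.  It quotes only two textbook results: the characterization of line graphs by van Rooij and Wilf~\cite{vrw}, and Lov\'asz's ear decomposition of factor-critical graphs~\cite{lovasz-ear}.  We do not revisit the recognition and coloring algorithms of~\cite{cw}.

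Several ingredients come from earlier work.  Subtracting a clique from the weights is the reduction of Bruhn and Stein~\cite{bs10}, also used in~\cite{cw}.  Our use of dual solutions, and the exclusion of modules, imitate the theory of minimally imperfect graphs~\cite{lovasz-perfect, gasparian}.  Proposition~\ref{prop:wheel} is a familiar observation, with variants in~\cite{cw, fg}, and Proposition~\ref{prop:far} is close to arguments of Alekseev~\cite{alekseev} and Lozin and Milani\v{c}~\cite{lm}.  For claw-free graphs, the route through odd triangles to line graphs and squares of cycles is due to Bruhn and Stein~\cite{bs12}.  They rely on three-connectivity where we rely on the absence of domination; Benchetrit~\cite{benchetrit-irp} treats diamonds in a related way for weighted coloring.  The obstruction in line graphs, an odd cycle with an odd ear, appears in~\cite{cn, bs12}, and our exchange argument for matchings is the standard weighted form of the proof of Gallai's lemma; see~\cite{schrijver}.

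\section{Irreducible graphs}\label{sec:structure}

Graphs are finite and have no loops or parallel edges.  We write $N(v)$ for the set of neighbors of $v$, and $N[v] = N(v)\cup\{v\}$.  A vertex is \emph{complete} to a set, or to an edge, if it is adjacent to all of its vertices.  A set $D$ is a \emph{module} if each vertex outside $D$ is adjacent to all or none of $D$.  A \emph{hole} is an induced cycle of length at least four.  An \emph{odd wheel} is an induced odd cycle plus a vertex complete to it; the smallest is $K_4$.  The graph $C_n^2$ has vertex set $\mathbb{Z}_n$, with $i$ adjacent to $i\pm 1$ and $i\pm 2$.  When $N(v)$ is independent, the \emph{t-contraction} on $v$ contracts $N[v]$ to one vertex.  A \emph{t-minor} is the result of applying zero or more t-contractions to an induced subgraph.

A \emph{claw} $(c; x, y, z)$ consists of a \emph{center} $c$ and three pairwise nonadjacent neighbors of $c$, its \emph{leaves}.  A graph is fork-free precisely when the following holds.
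\begin{itemize}
\item[(F)] A vertex adjacent to exactly one leaf of a claw is adjacent to its center.
\end{itemize}
Odd wheels enter the proof through a single observation.

\begin{proposition}\label{prop:wheel}
  Let a graph consist of an induced odd cycle $C$ and one more vertex $v$.  If $v$ is complete to two edges of $C$, then t-contractions turn the graph into an odd wheel.
\end{proposition}
\begin{proof}
  If $v$ is complete to $C$, we are done.  Otherwise $|C|\ge 5$, and we apply a t-contraction on a vertex of $C$ not adjacent to $v$.  The cycle becomes shorter by two.  The two edges to which $v$ is complete are not contracted, so induction applies.
\end{proof}

Hence a graph with no odd wheel as a t-minor has the following property.
\begin{itemize}
\item[(W)] A vertex outside an induced odd cycle is complete to at most one edge of the cycle.
\end{itemize}
By (W), every neighborhood induces a bipartite graph, and in particular there is no $K_4$.  We call a connected graph $G$ \emph{irreducible} if it satisfies (F), (W), and the following two conditions.
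\begin{itemize}
\item[(D)] For any distinct vertices $u$ and $v$, some neighbor of $u$ is outside $N[v]$.
\item[(M)] No module $D$ with $2\le |D| < |V(G)|$ induces a connected subgraph.
\end{itemize}
We will see in Section~\ref{sec:strong} that a minimal counterexample is irreducible.  The next three statements describe irreducible graphs that have a claw.

\begin{proposition}\label{prop:far}
  In an irreducible graph, let $s$ be a vertex with no neighbor in a claw.  Then every neighbor of $s$ is adjacent to at least two leaves of this claw.
\end{proposition}
\begin{proof}
  Let $c$ be the center.  Delete the claw and all its neighbors, and let $D$ be the vertex set of the component that contains $s$.  Consider a vertex $q\notin D$ with a neighbor $s'\in D$.  It lies outside the claw and has a neighbor in it.  Suppose that $q$ is nonadjacent to two leaves $x$ and $y$.  Then $q$ is adjacent to $c$, either because it has no other neighbor in the claw or by (F).  But now $s'$ violates (F) at the claw $(c; q, x, y)$.

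  So $q$ is adjacent to two leaves, and they form a claw with center $q$ and third leaf $s'$.  By (F), every neighbor of $s'$ in $D$ is adjacent to $q$.  Repeating this along $D$ shows that $q$ is complete to $D$.  Thus $D$ is a module, $D = \{s\}$ by (M), and the claim follows.
\end{proof}

With this we can strengthen (F).

\begin{proposition}\label{prop:one-leaf}
  In an irreducible graph, no vertex is adjacent to exactly one leaf of a claw.
\end{proposition}
\begin{proof}
  Suppose that $v$ is adjacent to $x$ and to no other leaf of $(c; x, y, z)$.  By (F), $(c; v, y, z)$ is a claw as well.  Keep $c$ fixed, and call an edge $xv$ \emph{special}, with \emph{witnesses} $y$ and $z$, whenever both $(c; x, y, z)$ and $(c; v, y, z)$ are claws.  Every special edge has two properties.
  \begin{enumerate}[(a)]
  \item A vertex adjacent to $v$, $y$, and $z$ is adjacent to $x$.
  \item A vertex outside $N[c]$ is adjacent to both or neither of $x$ and $v$.
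  \end{enumerate}
  Indeed, (a) is (F) applied to a claw with leaves $v, y, z$.  For (b), let $t\notin N[c]$ be adjacent to, say, $v$ but not $x$.  Then (F) at $(c; v, y, z)$ makes $t$ adjacent to $y$ or $z$, and (F) at $(c; x, y, z)$ makes it adjacent to both.  This contradicts (a).

  We first find the configuration of Figure~\ref{fig:small}(c).  Let $D$ be the component containing $xv$ of the subgraph induced by $N(c)\setminus (N[y]\cup N[z])$.  All its edges are special with witnesses $y$ and $z$.  By (M), some vertex $r$ outside $D$ is adjacent to exactly one end of an edge of $D$.  Renaming, we may assume that this edge is $xv$ and that $r$ is adjacent to $v$.  By (b) we have $r\in N(c)$.  Since $r$ is not in $D$, it is adjacent to $y$ or $z$, and by (a) not to both; say to $y$.  So $xvry$ is an induced path in $N(c)$ on which $z$ has no neighbor.  The edge $ry$ is therefore special too, with witnesses $x$ and $z$.

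  By (D), the vertex $x$ has a neighbor $t\notin N[c]$, and $t$ has a neighbor $s\notin N[c]$.  By (b) and the absence of $K_4$, neither of the edges $xv$ and $ry$ contains both a neighbor of $t$ and a neighbor of $s$.  In particular, $s$ is adjacent to neither $x$ nor $v$.  If $s$ were adjacent to $y$, then $cxtsy$ would be a five-hole, with $v$ complete to $cx$ and $xt$, against (W).  So $s$ is not adjacent to $y$, hence not to $r$ by (b), and not to $z$ by (F) at $(c; v, y, z)$.

  Thus $s$ has no neighbor in the claw $(c; v, y, z)$.  By (D), it has a neighbor $q\notin N[y]$, and $q$ is adjacent to $v$ and $z$ by Proposition~\ref{prop:far}.  If $q$ is not adjacent to $r$, then $r$ violates (F) at $(q; s, v, z)$.  Otherwise $y$ violates (F) at $(q; s, r, z)$.
\end{proof}

One claw now determines the shape of the whole graph.

\begin{lemma}\label{lem:B}
  If $(c; x, y, z)$ is a claw of an irreducible graph, then there is an independent set $B$ containing $x$, $y$, and $z$ such that
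  \begin{enumerate}[i)]
  \item every vertex outside $B$ has at most one non-neighbor in $B$; and
  \item every induced odd cycle $C$ has exactly $(|C|-1)/2$ vertices in $B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $B$ be the set of vertices adjacent to none of $x, y, z$; it contains these three.  By (D), the vertex $y$ has a neighbor $q\notin N[x]$, and $q$ is adjacent to $z$ by Proposition~\ref{prop:one-leaf}.  Let $s\in B\setminus\{x, y, z\}$.  Then $s$, $x$, and $z$ have a common neighbor.  If $c$ is not one, then $s$ has no neighbor in the claw, and by Proposition~\ref{prop:far} we can take any neighbor of $s$ outside $N[y]$.  So $s, x, z$ are the leaves of a claw.  Proposition~\ref{prop:one-leaf}, applied to this claw, shows that $s$ is adjacent to $q$ and to no vertex of $B$.  Hence $B$ is independent and $q$ is complete to $B\setminus\{x\}$.

  i) By symmetry, some vertex is complete to $B\setminus\{y\}$ and some vertex is complete to $B\setminus\{z\}$.  As $c$ is complete to $\{x, y, z\}$, any three vertices of $B$ are the leaves of a claw.  A vertex outside $B$ has a neighbor in $B$, so by Proposition~\ref{prop:one-leaf} it cannot have two non-neighbors there.

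  ii) The number of edges of $C$ with no end in $B$ is $e = |C| - 2|V(C)\cap B|$.  This number is odd, and we have to show $e = 1$.  Suppose $e \ge 3$.  Choose three vertices of $B$, including one on $C$ if there is any.  By i), each of the $e$ edges has a common neighbor among the three.  If $C$ is a hole, then these common neighbors lie outside $C$, and they are distinct by (W).  So $e = 3$ and $C$ avoids $B$.  But then $|C| = e = 3$, which is absurd.

  Hence $C$ is a triangle disjoint from $B$.  Since there is no $K_4$, the vertices $x, y, z$ have non-neighbors $x', y', z'$, respectively, on $C$.  By i), these are distinct, and all other edges between $\{x, y, z\}$ and $C$ are present.  So $c$ is not on $C$.  Every edge of $C$ lies in a triangle with a neighbor of $c$ in $B$, and so $c$ is not complete to any edge of $C$.  We may thus assume that $c$ is adjacent to neither $x'$ nor $y'$.  Then $cxy'x'y$ is a five-hole and $z'$ is complete to $xy'$ and $y'x'$, against (W).
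\end{proof}

We turn to graphs without claws.  A triangle is \emph{odd} if some vertex is adjacent to an odd number of its three vertices.  Van Rooij and Wilf~\cite{vrw} (see also~\cite[Theorem 8.4]{harary}) proved that a graph is a line graph if and only if it is claw-free and any two odd triangles with a common edge together induce a $K_4$.

\begin{lemma}\label{lem:claw-free}
  An irreducible claw-free graph $G$ is a line graph, $C_7^2$, or $C_{10}^2$.
\end{lemma}
\begin{proof}
  Neighborhoods are bipartite and have no three independent vertices, so all degrees are at most four.  Suppose that $G$ is not a line graph.  Then it has odd triangles $abc$ and $bcd$ with $a$ and $d$ distinct and nonadjacent.  By (D), we have $N(b) = \{a, c, d, b'\}$ and $N(c) = \{a, b, d, c'\}$, where $b'\notin N[c]$ and $c'\notin N[b]$.  As $G$ is claw-free, each of $b'$ and $c'$ is adjacent to $a$ or $d$.  They are not both adjacent to $a$, since otherwise $N(a) = \{b, c, b', c'\}$ and $abc$ is not odd.  Likewise, they are not both adjacent to $d$.  So we may assume that $b'$ is adjacent to $a$ but not $d$, and $c'$ to $d$ but not $a$.  With $(p_1, \dots, p_6) = (b', a, b, c, d, c')$, the statement
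  \begin{equation}\label{eq:strip}
    N(p_i) \text{ induces the four-vertex path } p_{i-2}\,p_{i-1}\,p_{i+1}\,p_{i+2}
  \end{equation}
  holds for $i = 3, 4$.

  Suppose that \eqref{eq:strip} holds for $i$ and $i+1$.  The neighbors $p_i$, $p_{i+1}$, $p_{i+3}$ of $p_{i+2}$ lie in $N[p_{i+1}]$.  By (D), the vertex $p_{i+2}$ has a fourth neighbor $p_{i+4}$, outside $N[p_{i+1}]$.  By \eqref{eq:strip}, the only common neighbor of $p_i$ and $p_{i+2}$ is $p_{i+1}$, so $p_i$ is adjacent to neither $p_{i+3}$ nor $p_{i+4}$.  These two are then adjacent, because $G$ is claw-free, and \eqref{eq:strip} holds for $i+2$.  We obtain an infinite sequence satisfying \eqref{eq:strip} for all $i\ge 3$.

  Choose $3\le i < j$ with $p_i = p_j$ and $n = j-i$ minimum.  Any five consecutive terms are distinct, so $n\ge 5$.  The vertex $p_{i+1}$ is an inner vertex of the path induced by $N(p_j)$, and it is not $p_{j-1}$ by minimality.  Hence $p_{i+1} = p_{j+1}$, and by induction the sequence has period $n$ from $p_i$ on.  Since $G$ is connected, \eqref{eq:strip} gives $G \cong C_n^2$.  Moreover $n\ge 7$, as neighborhoods in $C_5^2$ and $C_6^2$ are not paths.

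  Let $\ell$ be the least odd integer with $2\ell > n$, and let $k = 2\ell - n$.  Then $\ell\ge 5$ and $1\le k\le 4$.  Unless $n$ is $7$ or $10$, we have $2k < \ell$.  In that case we can go once around $\mathbb{Z}_n$ in $\ell$ steps, $k$ of length one and the others of length two, with no two steps of length one cyclically consecutive.  The visited vertices form an odd hole.  It has three consecutive vertices of the form $m-1$, $m+1$, $m+2$, and $m$ is adjacent to all of them, against (W).
\end{proof}

\section{Strong t-perfection}\label{sec:strong}

Consider the following system in the variables $\xi\in\mathbb{R}^{V(G)}$:
\begin{equation}\label{eq:system}
  \begin{aligned}
    0\le \xi_v &\le 1 && \text{for each vertex } v,\\
    \xi_u + \xi_v &\le 1 && \text{for each edge } uv,\\
    \textstyle\sum_{v\in V(C)}\xi_v &\le (|C|-1)/2 && \text{for each odd cycle } C.
  \end{aligned}
\end{equation}
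The graph $G$ is \emph{t-perfect} if the solutions of \eqref{eq:system} form the convex hull of the characteristic vectors of its independent sets.  It is \emph{strongly t-perfect} if \eqref{eq:system} is totally dual integral, i.e., if for every integral objective the dual program has an integral optimal solution.

A \emph{piece} is the vertex set of a vertex, an edge, or an induced odd cycle.  Its \emph{cost} is $1$, $1$, or $(|C|-1)/2$, respectively.  In a graph without $K_4$, the pieces are thus the nonempty cliques and the odd holes.  An independent set $S$ \emph{fills} a piece $Q$ if $|S\cap Q|$ equals the cost of $Q$.  For $w: V(G)\to\mathbb{Z}_{\ge 0}$, an \emph{exact $w$-cover} is a multiset of pieces in which each vertex $v$ occurs exactly $w(v)$ times; its cost is the sum of their costs.  For every exact $w$-cover $\mathcal{K}$ and every independent set $S$,
\begin{equation}\label{eq:duality}
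  w(S) = \sum_{Q\in\mathcal{K}} |S\cap Q| \le \operatorname{cost}(\mathcal{K}),
\end{equation}
with equality if and only if $S$ fills all pieces of $\mathcal{K}$.  Let $\alpha_w(G)$ be the maximum weight of an independent set.  Our goal is the following.

\begin{lemma}\label{lem:main}
  Let $G$ be a fork-free graph that satisfies Theorem~\ref{thm:main}(iii).  For every $w: V(G)\to\mathbb{Z}_{\ge 0}$, there is an exact $w$-cover of cost $\alpha_w(G)$.
\end{lemma}

The theorem follows from it by standard arguments.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A totally dual integral system with integral right-hand sides defines an integral polyhedron~\cite{eg}, so ii) implies i).

  Every t-minor of a t-perfect graph is t-perfect~\cite{gs}.  The all-$\frac13$ vector always satisfies \eqref{eq:system}, so a t-perfect graph has $w(V(G))\le 3\alpha_w(G)$ for all $w$.  This fails for $C_7^2$ and $C_{10}^2$ with unit weights.  It also fails for the wheel on a cycle of length $2k+1$, with weight $k$ on the hub and one elsewhere.  So i) implies iii).

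  Assume iii), take an integral objective $w$, and let $w^+ = \max(w, 0)$.  The multiplicities in the exact $w^+$-cover of Lemma~\ref{lem:main}, together with the multiplier $-w(v)$ on the constraint $-\xi_v\le 0$ whenever $w(v) < 0$, form an integral dual solution of value $\alpha_{w^+}(G)$.  Some independent set has this weight under $w$, so the solution is optimal.  This gives ii).
\end{proof}

For the remainder of the paper, let $(G, w)$ be a counterexample to Lemma~\ref{lem:main} with $|V(G)| + w(V(G))$ minimum, and write $\alpha = \alpha_w(G)$.  The graph satisfies (F) and (W).  The hypotheses pass to induced subgraphs, so $G$ is connected and all weights are positive.  Call an independent set \emph{optimal} if it has weight $\alpha$.  Since the weights are positive, optimal sets are inclusion-wise maximal.  We write $w - K$ for the result of lowering $w$ by one on each vertex of $K$.

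\begin{proposition}\label{prop:critical}
  The following hold.
  \begin{enumerate}[i)]
  \item Every clique is disjoint from some optimal set.
  \item For each vertex $x$, there is an exact $(w - \{x\})$-cover $\mathcal{K}_x$ of cost $\alpha$.  An optimal set that avoids $x$ fills every piece of $\mathcal{K}_x$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  i) If a clique $K$ meets all optimal sets, then $\alpha_{w-K}(G) = \alpha - 1$.  By minimality there is an exact $(w-K)$-cover of this cost, and adding $K$ gives an exact $w$-cover of cost $\alpha$.

  ii) By i), lowering the weight of $x$ leaves the maximum at $\alpha$.  So $\mathcal{K}_x$ exists by minimality, and the second assertion is the case of equality in \eqref{eq:duality}.
\end{proof}

Every vertex other than $x$ lies in some piece of $\mathcal{K}_x$.  Such pieces yield the two missing conditions.

\begin{lemma}\label{lem:irreducible}
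  The graph $G$ is irreducible.
\end{lemma}
\begin{proof}
  (M) Suppose that a module $D$ with $2\le |D| < |V(G)|$ induces a connected subgraph.  Since $G$ is connected, $D$ lies in a neighborhood and induces a bipartite graph.  By minimality, this subgraph has an exact cover of optimal cost.  Any piece $K$ of that cover is a clique, and by \eqref{eq:duality} it meets every maximum-weight independent set of the subgraph.  As $D$ is a module, an optimal set of $G$ that meets $D$ does so in such a set, and hence meets $K$.

  Take distinct $x, y\in D$ and a piece $Q\in\mathcal{K}_x$ containing $y$.  Suppose that $Q$ is an odd hole.  It is not contained in $D$, and the proper modules of an odd hole have at most one vertex, so $Q\cap D = \{y\}$.  A neighbor of $y$ in $D$ is then complete to both edges of $Q$ at $y$, against (W).  Thus $Q$ is a clique, and so is $K\cup (Q\setminus D)$.  An optimal set that avoids $D$ fills $Q$, so it meets $Q\setminus D$.  Hence the clique $K\cup (Q\setminus D)$ meets all optimal sets, contrary to Proposition~\ref{prop:critical}(i).

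  (D) Suppose that $N(u)\subseteq N[c]$ with $u\ne c$, and take a piece $Q\in\mathcal{K}_c$ containing $u$.  Assume first that $Q$ is a clique; it meets every optimal set avoiding $c$.  If $u$ is adjacent to $c$, then $Q\cup\{c\}$ is a clique meeting all optimal sets.  If not, then every optimal set containing $c$ contains $u$ by maximality, and $Q$ itself meets all optimal sets.  Both contradict Proposition~\ref{prop:critical}(i).

  So $Q$ is an odd hole $v_0 v_1\cdots v_{\ell-1}$ with $v_0 = u$, indexed modulo $\ell$.  The vertex $c$ is a common neighbor of $v_1$ and $v_{-1}$, and lies outside $Q$.  By (W), it is not adjacent to $v_0$, and not to both $v_2$ and $v_{-2}$; say not to $v_2$.  Then $(v_1; v_0, v_2, c)$ is a claw, and (F) makes $v_3$ adjacent to $c$.  If $\ell\ge 7$, then $v_{-2}$ violates (F): at this claw if it is adjacent to $c$, and at $(c; v_{-1}, v_1, v_3)$ otherwise.  Hence $\ell = 5$ and $\{c, v_3, v_4\}$ is a triangle.

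  An optimal set disjoint from this triangle fills $Q$, so it contains $v_0$ and $v_2$.  By maximality it also contains a neighbor $s$ of $c$.  By (F) at $(v_1; v_0, v_2, c)$, the vertex $s$ is adjacent to $v_1$.  By (F) at $(v_1; v_0, v_2, s)$, it is adjacent to $v_3$ and $v_4$.  But then $\{c, s, v_3, v_4\}$ induces a $K_4$.
\end{proof}

The results of Section~\ref{sec:structure} now apply.  Claws are excluded by weighing the vertex set in two ways.

\begin{lemma}\label{lem:no-claw}
  The graph $G$ is claw-free.
\end{lemma}
\begin{proof}
  Suppose that $(c; x, y, z)$ is a claw, and let $B$ be the set of Lemma~\ref{lem:B}.  It meets every induced odd cycle, so $G - B$ is bipartite.  Thus $V(G)$ is the union of three independent sets, and $w(V(G))\le 3\alpha$.

  Since $\sum_{Q\in\mathcal{K}_x}|B\cap Q| = w(B) - 1 < \alpha$, the set $B$ fails to fill some $Q\in\mathcal{K}_x$.  By Lemma~\ref{lem:B}(ii), this piece is a vertex or an edge, disjoint from $B$.  By Lemma~\ref{lem:B}(i), some $b\in B$ is complete to $Q$.  Let $S_x$ be an optimal set disjoint from the clique $Q\cup\{b\}$.  It does not fill $Q$, so $x\in S_x$.  It is maximal and differs from $B$, so it has a vertex outside $B$.  By Lemma~\ref{lem:B}(i), each vertex of $S_x\setminus B$ has $x$ as its only non-neighbor in $B$, and in particular $S_x\cap B = \{x\}$.

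  Define $S_y$ and $S_z$ in the same way.  The last sentence shows that the three sets are pairwise disjoint, and none of them contains $c$.  Therefore $w(V(G))\ge 3\alpha + w(c) > 3\alpha$, a contradiction.
\end{proof}

Only line graphs are left.  A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.  Lov\'asz~\cite{lovasz-ear} proved that every factor-critical graph can be built from a single vertex by repeatedly adding \emph{odd ears}.  These are paths with an odd number of edges whose ends, possibly equal, are already present, and whose edges and inner vertices are new.

\begin{lemma}\label{lem:no-line}
  The graph $G$ is not a line graph.
\end{lemma}
\begin{proof}
  Suppose that $G$ is the line graph of a connected graph $R$.  As $G$ has no $K_4$, the degrees in $R$ are at most three.  The independent sets of $G$ are the matchings of $R$.  The edges at a vertex of $R$ form a clique of $G$, so every vertex of $R$ is missed by an optimal matching.

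  We claim that no optimal matching misses two vertices.  Otherwise, choose an optimal matching $M$ and two vertices $u$ and $v$ missed by it, with their distance as small as possible.  They are nonadjacent because $M$ is maximal.  Let $t$ be an inner vertex of a shortest path between them, and $M'$ an optimal matching that misses $t$.  No optimal matching misses both $t$ and one of $u, v$.  Hence each of $t, u, v$ has degree one in $M\triangle M'$.  Let $P$ be the path component of $M\triangle M'$ that starts at $u$.  The matchings $M\triangle E(P)$ and $M'\triangle E(P)$ have total weight $2\alpha$, so both are optimal.  The second misses $u$, so it covers $t$, and $P$ ends at $t$.  But then the first misses both $t$ and $v$.  This proves the claim, and it follows that $R$ is factor-critical.

  Suppose that $R$ is an odd cycle.  For each vertex $u$, the unique perfect matching of $R - u$ is optimal.  If $uv$ and $vu'$ are consecutive edges, then the perfect matchings of $R - u$ and $R - u'$ differ only in these two edges, which thus have equal weight.  So $w$ is a constant $m$, and $m$ copies of the odd cycle $G$ form an exact $w$-cover of cost $\alpha$, a contradiction.

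  Otherwise, the first two ears of $R$ are an odd cycle $C$ and an ear with edges $e_1, \dots, e_k$ in this order, where $k$ is odd.  The ends $a, b\in V(C)$ of the second ear are distinct because degrees are at most three.  In the subgraph of $G$ induced by $E(C)\cup\{e_1, \dots, e_k\}$, apply t-contractions on $e_2, e_4, \dots, e_{k-1}$.  What remains is the induced odd cycle on $E(C)$ and one more vertex.  This vertex is complete to the two edges of the cycle that correspond to $a$ and $b$.  By Proposition~\ref{prop:wheel}, an odd wheel is a t-minor of $G$, a contradiction.
\end{proof}

By Lemmas~\ref{lem:irreducible}--\ref{lem:no-line}, the graph $G$ is irreducible and claw-free but not a line graph.  By Lemma~\ref{lem:claw-free} it is $C_7^2$ or $C_{10}^2$, contrary to the hypothesis.  This proves Lemma~\ref{lem:main}.

\begin{thebibliography}{99}
\small

\bibitem{alekseev}
V.~E. Alekseev.
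Polynomial algorithm for finding the largest independent sets in graphs without forks.
\emph{Discrete Appl. Math.}, 135:3--16, 2004.

\bibitem{benchetrit-irp}
Y.~Benchetrit.
Integer round-up property for the chromatic number of some h-perfect graphs.
arXiv:1406.0757, 2014.

\bibitem{benchetrit-thesis}
Y.~Benchetrit.
\emph{Propri\'et\'es g\'eom\'etriques du nombre chromatique: poly\`edres, structures et algorithmes}.
PhD thesis, Universit\'e Grenoble Alpes, 2015.

\bibitem{bf17}
H.~Bruhn and E.~Fuchs.
t-perfection in $P_5$-free graphs.
\emph{SIAM J. Discrete Math.}, 31, 2017.

\bibitem{bs10}
H.~Bruhn and M.~Stein.
t-perfection is always strong for claw-free graphs.
\emph{SIAM J. Discrete Math.}, 24:770--781, 2010.

\bibitem{bs12}
H.~Bruhn and M.~Stein.
On claw-free t-perfect graphs.
\emph{Math. Program.}, 133:461--480, 2012.

\bibitem{cn}
D.~Cao and G.~L. Nemhauser.
Polyhedral characterizations and perfection of line graphs.
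\emph{Discrete Appl. Math.}, 81:141--154, 1998.

\bibitem{cw}
Y.~Cao and S.~Wang.
On fork-free t-perfect graphs.
\emph{J. Graph Theory}, 2026, doi:10.1002/jgt.70085.  arXiv:2211.03538.

\bibitem{spgt}
M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas.
The strong perfect graph theorem.
\emph{Ann. of Math.}, 164:51--229, 2006.

\bibitem{chvatal}
V.~Chv\'atal.
On certain polytopes associated with graphs.
\emph{J. Combin. Theory Ser. B}, 18:138--154, 1975.

\bibitem{eg}
J.~Edmonds and R.~Giles.
A min-max relation for submodular functions on graphs.
\emph{Ann. Discrete Math.}, 1:185--204, 1977.

\bibitem{fg}
E.~Fuchs and L.~Gellert.
On t-perfect triangulations of the projective plane.
arXiv:1702.03175, 2017.

\bibitem{gasparian}
G.~S. Gasparian.
Minimal imperfect graphs: a simple approach.
\emph{Combinatorica}, 16:209--212, 1996.

\bibitem{gerards}
A.~M.~H. Gerards.
A min-max relation for stable sets in graphs with no odd-$K_4$.
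\emph{J. Combin. Theory Ser. B}, 47:330--348, 1989.

\bibitem{gs}
A.~M.~H. Gerards and F.~B. Shepherd.
The graphs with all subgraphs t-perfect.
\emph{SIAM J. Discrete Math.}, 11:524--545, 1998.

\bibitem{harary}
F.~Harary.
\emph{Graph Theory}.
Addison-Wesley, 1969.

\bibitem{lovasz-perfect}
L.~Lov\'asz.
Normal hypergraphs and the perfect graph conjecture.
\emph{Discrete Math.}, 2:253--267, 1972.

\bibitem{lovasz-ear}
L.~Lov\'asz.
A note on factor-critical graphs.
\emph{Studia Sci. Math. Hungar.}, 7:279--280, 1972.

\bibitem{lm}
V.~V. Lozin and M.~Milani\v{c}.
A polynomial algorithm to find an independent set of maximum weight in a fork-free graph.
\emph{J. Discrete Algorithms}, 6:595--604, 2008.

\bibitem{vrw}
A.~C.~M. van Rooij and H.~S. Wilf.
The interchange graph of a finite graph.
\emph{Acta Math. Acad. Sci. Hungar.}, 16:263--269, 1965.

\bibitem{schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
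Springer, 2003.

\end{thebibliography}

\end{document}
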